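\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{\large\bf A Short Proof of the Najnudel--Wei Theorem\\
on Complex Moments of $\zeta'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Najnudel and Wei recently found the asymptotics, as $\sigma\downarrow1/2$,
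of the moments of complex order $2s$, $\Re s>0$, of the derivative of the
random Euler product. They deduced that the Lindel\"of hypothesis implies
a conjecture of Simm and Wei. We give a short, self-contained proof. The
Euler factors are replaced by Gaussian ones, one prime at a time, and
Taylor's formula shows that the replacement at $p$ changes the normalized
moment by $O(p^{-5/4})$, uniformly in $\sigma$. What remains is a finite
Euler product and a Gaussian integral. The proof needs no Fourier
estimates, Riesz distributions or analytic continuation in the exponent,
and it treats all $s$ with $\Re s>-1$ at once.

\medskip\noindent
\textbf{Keywords:} Riemann zeta function, complex moments, random Euler
products, Lindeberg's method.

\noindent
\textbf{2020 Mathematics Subject Classification.} 11M06, 11K65, 60F05.
\end{abstract}

\tableofcontents

\section{Introduction}

To the right of the critical line, the even moments of the Riemann zeta
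function are expected to satisfy
\begin{equation}\label{eq:classical}
\lim_{T\to\infty}\frac1T\int_1^T|\zeta(\sigma+\ii t)|^{2k}\dd t
=\sum_{m=1}^\infty\frac{d_k(m)^2}{m^{2\sigma}}
\qquad\text{for every }\sigma>1/2,
\end{equation}
with $d_k$ the $k$-fold divisor function. This is a theorem for $k=1,2$,
and its validity for all positive integers $k$ is equivalent to the
Lindel\"of hypothesis \cite[Theorems 7.2, 7.5 and 13.2]{Ti}. As
$\sigma\downarrow1/2$, the sum is asymptotic to $a_k(2\sigma-1)^{-k^2}$,
where
\begin{equation}\label{eq:as}
a_s=\prod_p(1-p^{-1})^{s^2}m_s(p^{-1}),\qquad
m_s(x)=\sum_{j=0}^\infty\Big(\frac{(s)_j}{j!}\Big)^2x^j,
\end{equation}
and $(s)_j=s(s+1)\cdots(s+j-1)$. The factors of this product are
$1+O(p^{-2})$, locally uniformly in $s\in\CC$.

A computation with random unitary matrices led Simm and Wei \cite{SW} to
an analogue for $\zeta'$. Put
\[
h_s=\e^{-s^2}\,\Gamma(s+1)\,{}_1F_1(s+1;1;s^2)
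=\e^{-s^2}\sum_{j=0}^\infty\frac{\Gamma(s+j+1)}{(j!)^2}\,s^{2j}.
\]

\begin{con}[Simm--Wei]\label{con}
If $\Re s>0$, then
\[
\lim_{\sigma\downarrow1/2}(2\sigma-1)^{s^2+2s}
\lim_{T\to\infty}\frac1T\int_1^T|\zeta'(\sigma+\ii t)|^{2s}\dd t=a_sh_s.
\]
\end{con}

They verified this for $s=1,2$, and for larger integers under the
Lindel\"of hypothesis. Najnudel and Wei \cite{NW} then reached all complex
$s$ with $\Re s>0$ under the same hypothesis. They worked with the model
that arises in the limit theorems of Bohr and Jessen \cite{BJ} and
Bagchi \cite{Ba}, namely
\[
\zeta(w,X)=\prod_p\big(1-X(p)p^{-w}\big)^{-1},\qquad \Re w>1/2,
\]
where the $X(p)$ are independent and uniform on the unit circle.

\subsection{Main results}

The three statements below are due to Najnudel and Wei
\cite[Theorems 1.2, 1.3 and Corollary 1.4]{NW}, up to slightly wider ranges
of $s$ that come with our arguments: they state the first for $\Re s>0$,
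and the unconditional assertions for $0<\Re s<2$ (together with $s=2$ in
the corollary). Our contribution is a new proof of the first, which is the
main theorem. Complex powers of positive numbers are defined by the real
logarithm, and $0^{2s}=0$.

\begin{thm}\label{thm:main}
Locally uniformly in the half-plane $\Re s>-1$,
\[
\lim_{\sigma\downarrow1/2}(2\sigma-1)^{s^2+2s}\,
\E\big[|\zeta'(\sigma,X)|^{2s}\big]
=a_s\,\e^{-s^2}\,\Gamma(s+1)\,{}_1F_1(s+1;1;s^2).
\]
\end{thm}

\begin{thm}\label{thm:transfer}
Fix $\sigma>1/2$. The identity
\begin{equation}\label{eq:transfer}
\lim_{T\to\infty}\frac1T\int_1^T|\zeta'(\sigma+\ii t)|^{2s}\dd t
=\E\big[|\zeta'(\sigma,X)|^{2s}\big]
\end{equation}
holds for $0<\Re s\le2$. Under the Lindel\"of hypothesis it holds
whenever $\Re s>0$.
\end{thm}

Substituting \eqref{eq:transfer} into Theorem~\ref{thm:main} gives the
following.

\begin{cor}
Conjecture~\ref{con} is true for $0<\Re s\le2$, and the Lindel\"of
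hypothesis implies it in full.
\end{cor}

\subsection{Complex moments via Gaussian replacement}\label{sec:outline}

Write $\delta=2\sigma-1$. The obstacle in Theorem~\ref{thm:main} is
cancellation: moving absolute values inside the expectation loses a factor
$\delta^{-(\Im s)^2}$. In \cite{NW}, real $s$ is treated by a central limit
theorem under a tilted measure. Complex $s$ requires the asymptotics and
the uniform global decay of a weighted Fourier transform, followed by a
pairing with meromorphically continued Riesz distributions and a separate
argument near the integers. We use one Taylor expansion in place of these
steps.

Let $G_p$ be standard complex Gaussian variables (with density
$\pi^{-1}\e^{-|\xi|^2}$), independent of each other and of $X$. In
$\CC^2=\R^4$, with the Euclidean norm, define
\[
b_p=p^{-\sigma}(1,\ \delta\log p),\qquad
Y_p=\sum_{j\ge1}\frac{X(p)^j}{p^{j\sigma}}\Big(\frac1j,\ \delta\log p\Big),
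\qquad Z_p=G_p\,b_p .
\]
Thus $Y_p$ is the contribution of $p$ to the pair
$(\log\zeta,-\delta\zeta'/\zeta)$ at $(\sigma,X)$, and $Z_p$ is its
Gaussian substitute. For integers $n\ge2$ set
\[
S_n=\sum_{p\le n}Y_p,\qquad R_n=\sum_{p>n}Z_p,\qquad
f_s(u,v)=|\e^uv|^{2s}.
\]
The series $R_n$ converges almost surely because $\sum_p|b_p|^2<\infty$.
We study the hybrid moments
\[
M_n=\delta^{s^2}\,\E\big[f_s(S_n+R_n)\big],
\]
in which the primes up to $n$ are kept and all the others are made
Gaussian.

\begin{prop}\label{prop:step}
There is an absolute constant $\delta_0>0$ such that, for every compact
set $K\subset\{\Re s>-1\}$,
\[
|M_p-M_{p-1}|\ll_K p^{-5/4}
\]
uniformly for primes $p\ge3$, $s\in K$ and $0<\delta\le\delta_0$.
\end{prop}

This bound is summable and independent of $\delta$, so the limits
$n\to\infty$ and $\delta\downarrow0$ of $M_n$ may be exchanged. The two
orders give the two sides of Theorem~\ref{thm:main}.

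To prove the proposition, we integrate out $R_p$ exactly \emph{before}
taking absolute values. This does two things. It smooths the singularity
of $f_s$ at $v=0$, so that Taylor's formula applies. It also captures the
cancellation: absolute values now affect only the primes up to $p$, and
cost a power of $\log p$ instead of a power of $1/\delta$.

The ingredients have precedents. Term-by-term replacement is Lindeberg's
method \cite{Li}, and smoothing by the Gaussian part of the hybrid sum is
a familiar refinement of it; see for instance \cite{Bo}. Random Euler
products are compared with Gaussian fields by Arguin, Belius and Harper
\cite{ABH} and by Saksman and Webb \cite{SaW}, and Gaussian replacement is
used to estimate fractional moments in \cite[Section 3]{CFG}. The Gaussian
calculation that produces $h_s$ is the counterpart of the one made for
unitary matrices in \cite[Section 2]{SW}.

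Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:model}.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, which takes
from Section~\ref{sec:model} only the construction in
Subsection~\ref{sec:construction}.

\section{The random model and the mean values of
\texorpdfstring{$\zeta'$}{zeta'}}\label{sec:model}

The arguments in this section are classical. As in \cite{NW}, we combine a
limit law with a bound for a higher moment. Implied constants here may
depend on $\sigma$ and $k$.

\subsection{The random Euler product}\label{sec:construction}

By Kolmogorov's convergence theorem, $\sum_pX(p)p^{-w}$ almost surely
converges at every rational $w>1/2$. Being a Dirichlet series, it then
converges locally uniformly in $\Re w>1/2$. So does
\[
L(w,X)=\sum_p\sum_{j\ge1}\frac{X(p)^j}{jp^{jw}},
\]
since the terms with $j\ge2$ are absolutely summable. Hence
$\zeta(w,X)=\e^{L(w,X)}$ is holomorphic there, and $L$ may be
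differentiated term by term. In particular, almost surely,
\begin{equation}\label{eq:Sinfty}
S_n\longrightarrow S_\infty=\big(L(\sigma,X),\,-\delta L'(\sigma,X)\big),
\qquad f_s(S_\infty)=\delta^{2s}|\zeta'(\sigma,X)|^{2s}.
\end{equation}

\subsection{The limit law and proof of Theorem~\ref{thm:transfer}}

\begin{lem}\label{lem:law}
Fix $\sigma>1/2$ and let $t$ be uniform on $[1,T]$. As $T\to\infty$,
$\zeta'(\sigma+\ii t)$ converges in distribution to $\zeta'(\sigma,X)$.
\end{lem}

\begin{proof}
Put $c_m=-m^{-\sigma}\log m$, so that $\sum c_m^2<\infty$. Extend $X$
completely multiplicatively; the variables $X(m)$ are orthonormal. The
derivative at $\sigma$ of the Euler product over $p\le n$ is the sum of
$c_mX(m)$ over those $m$ with no prime factor above $n$. Letting
$n\to\infty$ shows that $\zeta'(\sigma,X)=\sum_mc_mX(m)$ in $L^2$.

By \cite[Theorem 4.11]{Ti},
$\zeta(w)=\sum_{m\le T}m^{-w}-T^{1-w}/(1-w)+O(T^{-\Re w})$ for
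$\Re w\ge1/2$ and $|\Im w|\le2T$. For large $T$, Cauchy's estimate on a
circle of radius $1/\log T$ gives
\[
\zeta'(\sigma+\ii t)=\sum_{m\le T}c_mm^{-\ii t}
+O\big(t^{-1}T^{1-\sigma}\log T\big),\qquad 1\le t\le T.
\]
The error has mean square $O(T^{1-2\sigma}\log^2T)=o(1)$. The mean value
inequality
$\int_0^T|\sum_{m\le T}x_mm^{-\ii t}|^2\dd t\ll T\sum|x_m|^2$
(see \cite{MV}) therefore yields, for each $N$,
\[
\limsup_{T\to\infty}\frac1T\int_1^T
\Big|\zeta'(\sigma+\ii t)-\sum_{m\le N}c_mm^{-\ii t}\Big|^2\dd t
\ll\sum_{m>N}c_m^2 .
\]
The numbers $\log p$ are linearly independent over $\mathbb Q$, so by the
Kronecker--Weyl theorem $\sum_{m\le N}c_mm^{-\ii t}$ converges in
distribution to $\sum_{m\le N}c_mX(m)$. Test against a bounded Lipschitz
function and let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
It suffices to show that \eqref{eq:classical} for an integer $k$ implies
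\eqref{eq:transfer} for $0<\Re s\le k$. We use the usual convexity
argument. Choose $\alpha\in(1/2,1)$ and $r\in(0,1/2)$ with
$\alpha+2r\le\sigma$, and put
\[
I(t)=1+\int_\R|\zeta(\alpha+\ii t+\ii x)|\,\e^{-|x|}\dd x .
\]
By H\"older's inequality and \eqref{eq:classical} on the line $\alpha$,
\[
\int_1^TI(t)^{2k}\dd t\ll\int_\R(T+|x|)\,\e^{-|x|}\dd x\ll T.
\]

Let $t\ge1$, $|w-\sigma-\ii t|=r$ and $B\ge1$. Apply the residue theorem to
$\zeta(z)B^{z-w}\e^{(z-w)^2}/(z-w)$ in the strip
$\alpha\le\Re z\le\Re w+1$, where $\zeta$ has polynomial growth. The
residue at $w$ is $\zeta(w)$. The pole at $1$ and the right edge
contribute $O(B)$, and the left edge contributes $O(B^{-r}I(t))$. Taking
$B=I(t)^{1/(1+r)}$ gives $\zeta(w)\ll I(t)^{1/(1+r)}$. By Cauchy's
estimate, $\zeta'(\sigma+\ii t)$ obeys the same bound, and so
\[
\int_1^T|\zeta'(\sigma+\ii t)|^{2k(1+r)}\dd t\ll T.
\]
Thus $|\zeta'(\sigma+\ii t)|^{2s}$ is uniformly integrable when
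$0<\Re s\le k$. Since $z\mapsto|z|^{2s}$ is continuous,
Lemma~\ref{lem:law} gives \eqref{eq:transfer}.
\end{proof}

\section{Complex moments via Gaussian replacement}\label{sec:main}

We keep the notation of Subsection~\ref{sec:outline}. The exponent $s$
ranges over a compact set $K\subset\{\Re s>-1\}$, and $\beta=\Re s$. Unless
a subscript indicates otherwise, implied constants depend at most on $K$.
In particular they do not depend on $\delta$, $n$ or $p$.

\subsection{Preliminary estimates}

About the primes we need only the pole of $\zeta$ at $1$ and Mertens'
estimates $\sum_{p\le x}(\log p)/p=\log x+O(1)$ and
$\sum_{p\le n}1/p=\log\log n+O(1)$. The covariance of $R_n$ is described by
\[
A_j=\sum_{p>n}\frac{(\delta\log p)^j}{p^{1+\delta}}\quad(j=0,1,2),
\qquad \tau=\sqrt{A_2},\qquad \kappa=A_1/\tau .
\]

\begin{lem}\label{lem:primes}
There is an absolute constant $\delta_0\in(0,1/25]$ such that, for
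$0<\delta\le\delta_0$ and $n\ge2$,
\begin{gather}
\log\delta+A_0=\sum_{p\le n}\log(1-p^{-2\sigma})+O(\delta+1/n),
\label{eq:A0}\\
n^{-\delta/2}\ll\tau\ll1,\qquad \kappa\ll1. \label{eq:taukappa}
\end{gather}
For fixed $n$, both $\tau$ and $\kappa$ tend to $1$ as $\delta\downarrow0$.
\end{lem}

\begin{proof}
For \eqref{eq:A0}, insert the Euler product into
$\log\zeta(1+\delta)=-\log\delta+O(\delta)$, and use
$-\log(1-p^{-2\sigma})=p^{-2\sigma}+O(p^{-2})$ for $p>n$.

Next, $\sum_{\delta\log p\le x}(\delta\log p)/p=x+O(\delta)$ for all
$x\ge0$. Put $\ell=\delta\log n$. Partial summation against $\e^{-x}$ and
$x\e^{-x}$ over $x>\ell$ gives
\[
A_1=\e^{-\ell}\big(1+O(\delta)\big),\qquad
A_2=(1+\ell)\,\e^{-\ell}\big(1+O(\delta)\big),
\]
with absolute constants. The remaining assertions follow.
\end{proof}

From now on we assume that $0<\delta\le\delta_0$.

\begin{lem}\label{lem:vectors}
The vectors $Y_p,Z_p\in\R^4$ are centred, their covariance matrices differ
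by $O(p^{-3/2})$, and
\[
|Y_p|\le4p^{-1/2},\qquad |Z_p|\le|G_p|\,p^{-1/2}.
\]
Moreover, $\E[\e^{C|S_n|}]\ll_Cn^{1/8}$ for every $C>0$.
\end{lem}

\begin{proof}
Both vectors are clearly centred. With $x=\delta\log p\ge0$ we have
$|b_p|^2=p^{-1}\e^{-x}(1+x^2)\le p^{-1}$, so the $j$-th term of $Y_p$ has
norm at most $p^{-j/2}$. This gives the two bounds, and also
$Y_p=X(p)b_p+O(1/p)$. As vectors in $\R^2$, $X(p)$ and $G_p$ have the same
covariance matrix. Hence so do $X(p)b_p$ and $Z_p$, and the claim about
covariances follows.

For fixed $\lambda\in\R^4$ we have
$\E[\e^{\lambda\cdot Y_p}]=1+O_\lambda(1/p)$, so by independence
$\E[\e^{\lambda\cdot S_n}]\ll_\lambda(\log n)^{O_\lambda(1)}
\ll_\lambda n^{1/8}$. Finally, use
$\e^{C|z|}\le\sum_{i=1}^4(\e^{2Cz_i}+\e^{-2Cz_i})$ for $z\in\R^4$.
\end{proof}

\subsection{Integrating out the Gaussian primes}

For $z=(u,v)\in\CC^2$, let $\Phi_n(z)=\delta^{s^2}\E[f_s(z+R_n)]$.

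\begin{lem}\label{lem:Phi}
With $G$ a standard complex Gaussian variable,
\begin{equation}\label{eq:Phi}
\Phi_n(u,v)=\e^{s^2(\log\delta+A_0-\kappa^2)}\,\e^{2s\Re u}\,\psi(v),
\qquad
\psi(v)=\E\big[\e^{2s\kappa\Re G}\,|v+\tau G|^{2s}\big].
\end{equation}
The function $\Phi_n$ is of class $C^3$ on $\R^4$, and its partial
derivatives of order at most $3$ (including $\Phi_n$ itself) are
$O(n^{1/8}\e^{C|z|})$, where $C$ depends only on $K$.
\end{lem}

\begin{proof}
Write $R_n=(U,V)$. The real and imaginary parts of $(U,V)$ are independent
centred Gaussian vectors, each with covariance matrix
$\frac12\left(\begin{smallmatrix}A_0&A_1\\A_1&A_2\end{smallmatrix}\right)$.
Hence $G=V/\tau$ is a standard complex Gaussian, and
$H=\Re U-\kappa\Re G$ is a real centred Gaussian of variance
$(A_0-\kappa^2)/2$, independent of $G$. Since
$\E[\e^{2sH}]=\e^{s^2(A_0-\kappa^2)}$, we obtain \eqref{eq:Phi}.

By \eqref{eq:A0} and \eqref{eq:taukappa}, the first factor in
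\eqref{eq:Phi} is $\ll(\log n)^{O(1)}$. To estimate $\psi$, translate the
variable of integration:
\[
\psi(v)=\frac{\tau^{2s}}{\pi}\int_\CC|\xi|^{2s}\,g(\xi-v/\tau)\dd^2\xi,
\qquad g(\xi)=\e^{2s\kappa\Re\xi-|\xi|^2}.
\]
As $s\kappa$ is bounded, the derivatives of $g$ of order at most $3$ are
$O(\e^{-|\xi|^2/2})$. We may therefore differentiate under the integral
sign. Since $\tau\ll1$, the derivatives of $\psi$ of order at most $3$ are
\[
\ll\tau^{2\beta-3}\int_\CC|\xi|^{2\beta}\,\e^{-|\xi-v/\tau|^2/2}\dd^2\xi .
\]
The integral is $O((1+|v|/\tau)^{2\beta})$ if $\beta\ge0$. If
$-1<\beta<0$ it is $O(1)$, as one sees by splitting at $|\xi|=1$. In both
cases the whole expression is $\ll\tau^{-5}\e^{|v|}\ll n^{1/10}\e^{|v|}$,
by \eqref{eq:taukappa} and $\delta\le1/25$. Together with \eqref{eq:Phi},
this proves the lemma.
\end{proof}

Since $S_n$ is bounded, the lemma with $\beta$ in place of $s$ shows that
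$f_s(S_n+R_n)$ is integrable. Thus $M_n$ is well defined, and
$M_n=\E[\Phi_n(S_n)]$ by Fubini's theorem.

\subsection{Replacing one prime: proof of Proposition~\ref{prop:step}}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We have $S_p=S_{p-1}+Y_p$ and $R_{p-1}=Z_p+R_p$. Integrating out $R_p$
gives
\begin{equation}\label{eq:swap}
M_p-M_{p-1}=\E\big[\Phi_p(S_{p-1}+Y_p)-\Phi_p(S_{p-1}+Z_p)\big].
\end{equation}
By Taylor's formula and Lemma~\ref{lem:Phi}, for $z,W\in\R^4$,
\[
\Phi_p(z+W)=\Phi_p(z)+D\Phi_p(z)W+\tfrac12D^2\Phi_p(z)(W,W)
+O\big(p^{1/8}\e^{C|z|}\,|W|^3\e^{C|W|}\big).
\]
Take expectations with $W=Y_p$ and with $W=Z_p$, and subtract. By
Lemma~\ref{lem:vectors}, the terms of order $0$ and $1$ cancel, the second
moments differ by $O(p^{-3/2})$, and $\E[|W|^3\e^{C|W|}]\ll p^{-3/2}$ in
both cases. Hence
\[
\E\big[\Phi_p(z+Y_p)-\Phi_p(z+Z_p)\big]\ll p^{1/8-3/2}\,\e^{C|z|}.
\]
As $S_{p-1}$ is independent of $(Y_p,Z_p)$, we may use this in
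\eqref{eq:swap} with $z=S_{p-1}$. We find
\[
|M_p-M_{p-1}|\ll p^{1/8-3/2}\,\E\big[\e^{C|S_{p-1}|}\big]\ll p^{-5/4}.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $M_n$ changes only at primes, Proposition~\ref{prop:step} gives
\begin{equation}\label{eq:cauchy}
|M_N-M_n|\ll n^{-1/4}\qquad(N\ge n\ge2).
\end{equation}

\emph{First fix $\delta$ and let $N\to\infty$.} Almost surely $R_N\to0$,
so $S_N+R_N\to S_\infty$. Applied to real exponents, \eqref{eq:cauchy}
shows that
\[
\sup_N\E\big[f_c(S_N+R_N)\big]<\infty\qquad\text{for every real }c>-1.
\]
The second coordinate of $S_N+R_N$ has a density, so it is almost surely
nonzero. By Fatou's lemma with $c=-1/2$, the second coordinate of
$S_\infty$ is almost surely nonzero too (this matters only if $\beta\le0$).
Hence $f_s(S_N+R_N)\to f_s(S_\infty)$ almost surely. These variables are
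uniformly integrable, because $|f_s|^q=f_{q\beta}$ and we may choose $q>1$
with $q\beta>-1$. By \eqref{eq:Sinfty} and \eqref{eq:cauchy}, we conclude
that
\begin{equation}\label{eq:approx}
\delta^{s^2+2s}\,\E\big[|\zeta'(\sigma,X)|^{2s}\big]=M_n+O(n^{-1/4}),
\end{equation}
uniformly for $0<\delta\le\delta_0$ and $s\in K$.

\emph{Now fix $n$ and let $\delta\downarrow0$.} Write $S_n=(u_n,v_n)$. We
have the deterministic bounds $u_n=O_n(1)$ and $v_n=O_n(\delta)$, so the
bound on first derivatives in Lemma~\ref{lem:Phi} gives
\[
M_n=\E[\Phi_n(u_n,0)]+O_{K,n}(\delta).
\]
By \eqref{eq:Phi}, two expectations remain to be computed. In each we
expand in power series, and by rotation invariance only the diagonal terms
survive:
\begin{align*}
\E\big[\e^{2s\Re u_n}\big]
&=\prod_{p\le n}\E\Big[\big(1-X(p)p^{-\sigma}\big)^{-s}
\big(1-\overline{X(p)}p^{-\sigma}\big)^{-s}\Big]
=\prod_{p\le n}m_s(p^{-2\sigma}),\\
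\psi(0)&=\tau^{2s}\,\E\big[\e^{s\kappa G}\e^{s\kappa\overline G}|G|^{2s}\big]
=\tau^{2s}\sum_{j=0}^\infty\frac{(s\kappa)^{2j}}{(j!)^2}\,\Gamma(s+j+1).
\end{align*}
The second expansion is dominated by the integrable variable
$\e^{2|s|\kappa|G|}|G|^{2\beta}$, and we used
$\E[|G|^{2s+2j}]=\Gamma(s+j+1)$. With \eqref{eq:A0}, this yields
\[
M_n=\big(1+O(\delta+1/n)\big)\;\e^{-s^2\kappa^2}\psi(0)
\prod_{p\le n}(1-p^{-2\sigma})^{s^2}m_s(p^{-2\sigma})+O_{K,n}(\delta).
\]
As $\delta\downarrow0$ we have $\tau,\kappa\to1$, so
$\e^{-s^2\kappa^2}\psi(0)\to h_s$. The product tends to the partial product
over $p\le n$ in \eqref{eq:as}, which is $a_s+O(1/n)$. Both limits are
uniform on $K$. Therefore, by \eqref{eq:approx},
\[
\limsup_{\delta\downarrow0}\ \sup_{s\in K}
\Big|\delta^{s^2+2s}\,\E\big[|\zeta'(\sigma,X)|^{2s}\big]-a_sh_s\Big|
\ll n^{-1/4}.
\]
The left-hand side does not depend on $n$, so it is zero.
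\end{proof}

\end{document}
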